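\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\data}{\mathrm{data}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}
\title{\bf Inconsistency of Covariate-Assisted Bayesian Graph Learning with Mixtures of Graphical Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mixtures of Gaussian graphical models are used to estimate networks that change with covariates, and the network is read from posterior edge inclusion probabilities. In this article, we show that these probabilities are inconsistent under both likelihoods proposed for the partition-based covariate-dependent graphical model. For the Gaussian likelihood with G-Wishart priors, we consider a scalar covariate, a common kernel variance, a growing truncation level and a smooth precision function $\Omega_0$. The posterior contracts around the true density at the exact rate $n^{-2/7}$, up to logarithms. Nevertheless, an absent edge has average inclusion probability asymptotically at least $1/3$ wherever the corresponding entry of $\Omega_0'\Omega_0^{-1}\Omega_0'$ is nonzero. The probability tends to one if $\Omega_0'$ is semidefinite. For a conditional autoregression of varying strength on any connected graph, the posterior therefore selects the complete graph. The proof determines the fine structure of the posterior, including the number of cluster centers in an interval and their weights. For the pseudo-likelihood, the complete graph is selected under essentially any true distribution, even one with independent responses, and for covariates of any dimension. Under the Gaussian likelihood, thresholding the precision matrices restores consistency.
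\end{abstract}

\noindent{\it Keywords:} Dirichlet process mixture; Gaussian graphical model; graph selection consistency; Gaussian quadrature; product partition model; pseudo-likelihood.

\section{Introduction}
A Gaussian graphical model encodes conditional independence by the zeros of a precision matrix. In heterogeneous populations this matrix is a function $\Omega_0(x)$ of covariates, and the object of interest is its graph $G_0(x)$. Priors on sparse positive-definite matrix functions are hard to specify. Niu, Ni, Pati and Mallick (2024) avoid the difficulty with the partition-based covariate-dependent graphical model (PxG). It clusters the observations with the help of the covariates, gives each cluster its own graph, and averages over partitions. Its purpose is to recover graphs whose edges vary continuously with $x$. Their theory covers prior support, and contraction of a fractional posterior when the truth is a finite mixture. Whether the posterior finds $G_0(x)$ was left open. We show that in general it does not.

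\medskip
\noindent\textbf{Existing literature on graph selection and mixtures.}
For homogeneous data, Bayesian graph selection has consistency guarantees under the Gaussian likelihood (Niu, Pati and Mallick, 2021), and contraction theory is available under the pseudo-likelihood (Atchad\'e, 2019). For covariate-dependent graphs, theory exists for trees (Liu et al., 2010), linear regression (Zhang and Li, 2023), weighted pseudo-likelihood (Dasgupta et al., 2023) and neural networks (Lin et al., 2025). None of these is a mixture model. PxG combines the mixtures of Rodr\'iguez et al.\ (2011) with the partition prior of M\"uller et al.\ (2011).

For normal mixtures, density contraction is well understood (Ghosal and van der Vaart, 2007; Shen et al., 2013; Norets and Pati, 2017). Canale and De Blasi (2017) observed that paying for a small variance in every component slows the available upper bounds. A related cost drives our first results. Beginning with Diaconis and Freedman (1986), there are also many negative results. The closest concern the number of components (Miller and Harrison, 2014; Cai et al., 2021). That inconsistency does not say whether a typical observation receives the right graph. We are not aware of an earlier result that decides this when the truth varies smoothly and the number of clusters grows.

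\medskip
\noindent\textbf{Outline of the approach.}
Under the conjugate prior of PxG, narrow clusters are expensive. We show that the posterior uses the fewest centers that can reproduce the covariate density, namely the number required by Gaussian quadrature. So few centers leave little freedom to the cluster covariances, which must solve a deconvolution problem. Deconvolution is linear in the covariance, whereas a graph constrains its inverse. The solution therefore has false edges, and these are larger than the posterior noise.

Several tools are borrowed. Moment matching for normal mixtures goes back at least to Ghosal and van der Vaart (2007), and corrections of the mixing density appear in Kruijer et al.\ (2010). Ma et al.\ (2024) use trigonometric moment matrices to bound the number of components from below. Our counting arguments are in the spirit of Landau (1967). Lemma \ref{l:smooth} is a local form of an estimate of Jiang and Zhang (2009), and Lemma \ref{l:dual} uses the mixture duality of Lindsay (1983).

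\medskip
\noindent\textbf{Novelties of the results.}
\textbf{(1) False edges under the Gaussian likelihood.} An explicit condition on $\Omega_0$ gives inconsistent edge selection, although the density is estimated consistently.
\textbf{(2) Fine structure of a mixture posterior.} We obtain the local number of centers and their weights with sharp constants. In the semidefinite case we also obtain the cluster precision matrices to second order.
\textbf{(3) Failure of the pseudo-likelihood.} The scalable version of PxG selects the complete graph whatever the true graph is.
\textbf{(4) A remedy.} Thresholding the Gaussian-likelihood posterior recovers $G_0(x_i)$ for all but a vanishing fraction of the observations.

\medskip
The model is described in \S\ref{s:model} and the theorems are stated in \S\ref{s:theory}. Examples follow in \S\ref{s:ex} and limitations in \S\ref{s:disc}. All proofs are in the appendices.

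\section{General Formulation}\label{s:model}
We observe independent pairs $(x_i,y_i)$, $i\le n$, from a law $P_0$ with density $p_0$. Here $x_i\in\mathbb R^p$, $y_i\in\mathbb R^q$, and $p$ and $q\ge2$ are fixed. Write $k_\Sigma$ for the $N_q(0,\Sigma)$ density and $\phi_\sigma$ for the $N_p(0,\sigma^2I)$ density.

We use PxG in the mixture form on which its Gibbs sampler operates. The labels $z_i$ are independent with $\Pr(z_i=j)=w_j$. The weights are $w_j=V_j\prod_{l<j}(1-V_l)$, with independent $V_j\sim\mathrm{Beta}(1,\alpha)$ for $j<K$ and $V_K=1$. The case $K=\infty$ is the product partition model with Dirichlet process cohesion. The covariates follow
\begin{equation}\label{e:cov}
x_i\mid z_i=j\sim N_p(\mu_j,\sigma_j^2I),\qquad \mu_j\mid\sigma_j\sim N_p(\mu_0,\sigma_0^2\sigma_j^2I),\qquad \sigma_j^2\sim IG(b_1,b_2).
\end{equation}
Each cluster has independent edge indicators $g^j_{st}\sim\mathrm{Bernoulli}(\alpha_G)$, with $0<\alpha_G<1$. All hyperparameters are fixed.

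\emph{Approach one} takes $y_i\mid z_i=j\sim N_q(0,\Sigma_j)$. The matrix $\Omega_j=\Sigma_j^{-1}$ has the G-Wishart density, proportional to $|\Omega|^{(b-2)/2}\exp\{-\tr(D\Omega)/2\}$ on the positive-definite matrices with the zeros prescribed by $g^j$. Here $b>2$ and $D$ is positive definite.

\emph{Approach two} replaces the Gaussian density by
\[
Q_j(y)=\prod_{s=1}^qN(y_s;\,y_{-s}^T\beta^j_s,\,\tau^j_s).
\]
The priors are $\tau_s^j\sim IG(a_1,a_2)$ and $\beta^j_{st}\sim N(0,\eta_g\tau^j_s)$ when $g^j_{st}=g$, where $\eta_1>\eta_0>0$. The indicators are now indexed by ordered pairs.

In either approach, partition averaging reports for observation $i$ the inclusion probability
\[
\widehat p_{st}(i)=\Pi(g^{z_i}_{st}=1\mid\data),
\]
and the edge is selected if this exceeds $1/2$. We say that an event has \emph{high posterior probability} if its posterior probability tends to one in $P_0$-probability.

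\section{Theoretical Properties of the PxG Model}\label{s:theory}
\subsection{Approach one: Gaussian-G-Wishart model}
\begin{assumption}\label{a:true} {\normalfont(Assumptions on the true density).}
The covariate is scalar and $p_0(x,y)=f_0(x)k_{\Sigma_0(x)}(y)$, where $f_0$ is a finite mixture of normal densities. The function $\Omega_0=\Sigma_0^{-1}$ is nonconstant, has bounded derivatives of every order, and has eigenvalues bounded away from zero and infinity.
\end{assumption}
\begin{assumption}\label{a:prior} {\normalfont(Assumptions on $\Pi$).}
The clusters share one variance $\sigma_j^2\equiv\sigma^2\sim IG(b_1,b_2)$, and $K=\lceil n^\gamma\rceil$ with $1/7<\gamma<2/7$.
\end{assumption}
Niu et al.\ (2024) make the same assumption on $f_0$. They also single out the common-variance model, because its weights are multinomial logits in $x$. The range of $\gamma$ includes $1/5$, the usual order of the number of parameters for a twice differentiable function. With $\theta=(\sigma,(w_j,\mu_j,\Sigma_j)_{j\le K})$, the fitted density is
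\[
p_\theta(x,y)=\sum_jw_j\phi_\sigma(x-\mu_j)k_{\Sigma_j}(y).
\]

\subsubsection{Posterior contraction rates}
\begin{theorem}\label{t:rate} {\normalfont(Contraction and thresholding).}
Suppose Assumptions \ref{a:true} and \ref{a:prior} hold.

(i) There is a constant $C$ such that, with high posterior probability, both $n^{2/7}\|p_\theta-p_0\|_1$ and $n^{1/7}\sigma$ lie between $(\log n)^{-C}$ and $(\log n)^C$.

(ii) Let $t_n\to0$ with $t_n\ge n^{-1/7+\epsilon}$ for some $\epsilon>0$. Then
\[
\frac1n\sum_i\Pi\big(\|\Omega_{z_i}-\Omega_0(x_i)\|_{\max}>t_n/2\mid\data\big)\to0\quad\text{in probability}.
\]
Consequently the graph $\{s\text{--}t:\Pi(|(\Omega_{z_i})_{st}|>t_n\mid\data)>1/2\}$ equals $G_0(x_i)$ for all but $o_P(n)$ indices $i$.
\end{theorem}
\begin{proof} See Appendix \ref{ap:rate}.\end{proof}
Part (ii) also shows that the inclusion probabilities of true edges tend to one on average. The difficulty lies with absent edges.

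\subsubsection{Structure of the clusters}
Let $K(I)$ be the number of indices $j$ with $\mu_j\in I$, and put
\begin{equation}\label{e:W}
\varrho=\frac{\sqrt{\log(1/\sigma)}}{\pi\sigma},\qquad
W=\Omega_0'\Omega_0^{-1}\Omega_0'-\tfrac12\Omega_0''-\frac{f_0'}{f_0}\Omega_0'.
\end{equation}
The \emph{semidefinite case} is the one in which, at every $x$, $\Omega_0'(x)$ is either positive or negative semidefinite.

\begin{theorem}\label{t:geom} {\normalfont(Centers, weights and precision matrices).}
Suppose Assumptions \ref{a:true} and \ref{a:prior} hold. Let $I$ be a compact interval of positive length with $\mu_0\notin I$, and let $\epsilon>0$. With high posterior probability,
\[
\Big|\frac{K(I)}{\varrho|I|}-1\Big|\le\epsilon,
\]
and all but $\epsilon K(I)$ of the centers in $I$ satisfy $|\varrho w_j/f_0(\mu_j)-1|\le\epsilon$. In the semidefinite case, all but $\epsilon K(I)$ of them satisfy
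\[
\|\Omega_j-\Omega_0(\mu_j)-\sigma^2W(\mu_j)\|_{\max}\le\epsilon\sigma^2.
\]
\end{theorem}
\begin{proof} See Appendix \ref{ap:geom}.\end{proof}
In particular $K(I)=o(K)$, so the posterior has far more components available than it places in $I$.

\subsubsection{Graph selection}
On an interval where $(\Omega_0)_{st}$ vanishes, $W_{st}=(\Omega_0'\Omega_0^{-1}\Omega_0')_{st}$. This quantity is typically nonzero when edges at $s$ and at $t$ change in strength.

\begin{theorem}\label{t:false} {\normalfont(False edges).}
Suppose Assumptions \ref{a:true} and \ref{a:prior} hold. Let $s\ne t$, and let $I$ be an interval of positive length on which $(\Omega_0)_{st}\equiv0$ and $(\Omega_0'\Omega_0^{-1}\Omega_0')_{st}\neq0$ almost everywhere. Let $\bar p_{st}$ be the average of $\widehat p_{st}(i)$ over $\{i:x_i\in I\}$.

(i) We have $\bar p_{st}\ge1/3-o_P(1)$.

(ii) In the semidefinite case, $\bar p_{st}\to1$ in probability.
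\end{theorem}
\begin{proof} See Appendix \ref{ap:false}.\end{proof}
The false entries have size $\sigma^2\to0$, which is why Theorems \ref{t:rate} and \ref{t:false} are compatible. An inclusion probability records that an entry is nonzero, however small the entry is.

\subsection{Approach two: pseudo-likelihood model}
Here we keep the cluster-specific variances in \eqref{e:cov}, and we allow any $p$ and $K=\infty$.

\begin{theorem}\label{t:pseudo} {\normalfont(Selection of the complete graph).}
Suppose that $x$ has a bounded density and a finite second moment, and that $p_0(y\mid x)\le Ce^{-c|y|}$ for constants $C,c>0$. Suppose $n^\epsilon\le K\le\infty$ for some $\epsilon>0$. Under approach two,
\[
\frac1n\sum_i\Pi\big(g^{z_i}_{st}=1\text{ for all }s\ne t\mid\data\big)\to1\quad\text{in probability}.
\]
\end{theorem}
\begin{proof} See Appendix \ref{ap:pseudo}.\end{proof}
The conclusion holds whether the indicators are symmetrized by union or by intersection. Its cause is that $Q_j$ is not a density. A cluster lying close to a hyperplane makes all $q$ regressions fit well at once, so one linear relation is rewarded $q$ times. This exceeds the cost of splitting the sample into such clusters, and it requires every coefficient to be nonzero.

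\section{Examples}\label{s:ex}
\subsection{Example 1: conditional autoregression of varying strength}
Let $\Lambda$ be the Laplacian of any connected graph $G_0$, and let $\Omega_0(x)=I+\lambda(x)\Lambda$. Take $\lambda$ positive and bounded, with bounded derivatives and $\lambda'\ne0$ almost everywhere. Then $\Omega_0'=\lambda'\Lambda$ is semidefinite, and
\[
\Omega_0'\Omega_0^{-1}\Omega_0'=(\lambda'/\lambda)^2(\Omega_0-2I+\Sigma_0).
\]
All entries of $\Sigma_0$ are positive, since it is the inverse of an irreducible M-matrix. Hence $W_{st}>0$ almost everywhere for every absent edge. By Theorems \ref{t:rate} and \ref{t:false}, the selected graph is complete for all but $o_P(n)$ observations.

\subsection{Example 2: chain graph}
Niu et al.\ (2024, \S4.2) study $\Omega_0=1.4I+\lambda(x)A$, where $A$ is the adjacency matrix of a five-node path and $\lambda(x)=x$ on a bounded set. Take instead $\lambda(x)=0.8\tanh x$ with a normal covariate. For absent edges, $W_{st}=(1.4\lambda'/\lambda)^2(\Sigma_0)_{st}$, which is nonzero for $x\ne0$. Each of the six absent edges has average inclusion probability at least $1/3-o_P(1)$.

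\subsection{Example 3: independent responses}
Let $x$ and $y$ be independent standard normal vectors. There is no heterogeneity and the true graph is empty. By Theorem \ref{t:pseudo}, approach two selects the complete graph for all but $o_P(n)$ observations.

\section{Discussion}\label{s:disc}
Consistency of a mixture for the density does not justify reading graphs from its edge indicators. Under the Gaussian likelihood, Theorem \ref{t:rate}(ii) gives a correction that uses the same posterior draws. Under the pseudo-likelihood, the problem arises in the allocation of observations to clusters, so it is this step that needs a normalized likelihood.

Theorems \ref{t:rate}--\ref{t:false} use the conjugate prior \eqref{e:cov}, a scalar covariate with a smooth density, a common variance and the stated truncation. We have not proved them for cluster-specific variances, for several covariates or for the untruncated process. Other priors on the centers may behave differently. We do not claim that $1/3$ is sharp. All results concern the exact posterior as $n\to\infty$. They do not say at what sample size the effects appear, or how quickly a Markov chain finds them.

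\appendix
\section{Notation and Auxiliary Results}\label{ap:aux}
Assumptions \ref{a:true} and \ref{a:prior} are in force in Appendices \ref{ap:aux}--\ref{ap:false}. Put $L=\log n$, $h=n^{-1/7}$ and $\delta=(K/n)^{1/2}$. Then
\[
nh^4=h^{-3},\qquad n\delta^2=K=o(h^{-2}),\qquad h^3\le\delta\le h^{5/2+\kappa_0}
\]
for some $\kappa_0>0$ and large $n$. We write $a\lesssim b$ or $a=\Ot(b)$ if $|a|\le L^Cb$ for a constant $C$ and large $n$. A quantity is \emph{negligible} if it is $O(n^{-A})$ for every $A$. For symmetric matrices we use the norm $|A|^2=(\tr A)^2+2\tr A^2$. The Hellinger distance is $d_H$.

Abbreviate $k_0=k_{\Sigma_0(x)}$, $\phi_j=\phi_\sigma(x-\mu_j)$ and $p=p_\theta$. Define
\[
\nu=\sum_jw_j\delta_{\mu_j},\qquad f=\phi_\sigma*\nu,\qquad \pi_j=w_j\phi_j/f,\qquad r_j=w_j\phi_jk_{\Sigma_j}/p.
\]
For a sequence $(u_j)$, let $u\nu=\sum_jw_ju_j\delta_{\mu_j}$. For small $\sigma$, let $f_\sigma$ be the normal mixture with $\phi_\sigma*f_\sigma=f_0$.

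Choose $R=O(\sqrt L)$ with $P_0(|x|>R-2)\le n^{-10}$. Put $\cX=[-R,R]$ and $\cZ=\cX\times\{|y|\le L^2\}$. On $[-2R,2R]$ we have $f_0\ge n^{-C}$ and $f_0^{(r)}/f_0=\Ot(1)$. With probability tending to one, all $x_i\in\cX$ and all $|y_i|\le L$, and we work on this event. The empirical measure is $P_n$. Functions are set to zero outside $\cZ$ when $P_0$ or $P_n$ is applied, and $\|\cdot\|_{P_0}$ is the $L^2(P_0)$ norm. If $\Sigma\preceq L^2I$, then $k_\Sigma$ times a polynomial has negligible integral over $|y|>L^2$. We use this without comment.

For symmetric $A$ define
\[
\Gamma[A]=\frac1{2k_0}\,\partial_t^2k_{\Sigma_0+tA}\Big|_{t=0}=\frac{(\nabla_y^TA\nabla_y)^2k_0}{8k_0}.
\]
This is a quartic polynomial in $y$. It depends linearly on the form $v\mapsto(v^TAv)^2$, and under $k_0$ it is orthogonal to polynomials of degree at most two. Expanding the identity $\int k_{\Sigma_0+tA}k_{\Sigma_0+\Delta}/k_0=\det(I-t\Omega_0A\Omega_0\Delta)^{-1/2}$ in $t$ gives
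\begin{equation}\label{e:quad}
\int\Gamma[A]\,k_{\Sigma_0+\Delta}\,dy=\tfrac18\{\tr(\Omega_0A\Omega_0\Delta)\}^2+\tfrac14\tr\{(\Omega_0A\Omega_0\Delta)^2\}.
\end{equation}
This quadratic form in $\Delta$ is nonnegative if $A$ is semidefinite.

Write $\Omega_0^{1/2}\Sigma_0'\Omega_0^{1/2}=\Psi_+-\Psi_-$ in positive and negative parts, and let $S_\pm=\Sigma_0^{1/2}\Psi_\pm\Sigma_0^{1/2}$. These are Lipschitz in $x$. Put
\[
T^\circ=\Gamma[\Sigma_0'],\qquad T=\Gamma[S_+]+\Gamma[S_-],\qquad B_x(\Delta)=\int T\,k_{\Sigma_0+\Delta}\,dy\ \ge0.
\]
By \eqref{e:quad} and $\Psi_+\Psi_-=0$,
\begin{equation}\label{e:TB}
\int T^2k_0\,dy=B_x(S_+)+B_x(S_-)=B_x(\Sigma_0').
\end{equation}
In the semidefinite case $T=T^\circ$, and $B_x$ is smooth in $x$.

Let $\Theta_n$ consist of the parameters with $n^{-1}\le\sigma\le n^{q+1}$, $|\mu_j|\le n^{q+3}$ and $n^{-2}I\preceq\Sigma_j\preceq L^2I$. Zero weights are allowed, and an unused component is given $\mu_j=\mu_0$ and $\Sigma_j=I$. Define
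\[
\ell(\theta)=P_n\log\frac p{p_0}=\ell_1+\ell_2,\qquad \ell_1=P_n\log\frac f{f_0},\qquad \ell_2=P_n\log\frac{p(y\mid x)}{k_0},
\]
\[
\pen(\theta)=\frac{b_2}{\sigma^2}+\sum_j\Big\{\frac{(\mu_j-\mu_0)^2}{2\sigma_0^2\sigma^2}+\frac{\tr(D\Omega_j)}2\Big\},\qquad M=n\ell-\pen.
\]
Call $\theta\in\Theta_n$ a \emph{near-maximizer} if $M(\theta)\ge M^*-KL^2$, where $M^*=\sup_{\Theta_n}M$. Let $\tilde\theta$ be obtained from $\theta$ by capping the eigenvalues of each $\Sigma_j$ at $L^2$.

\begin{lemma}\label{l:near}
With high posterior probability, $\tilde\theta$ is a near-maximizer.
\end{lemma}
\begin{proof}
Take any point of $\Theta_n$. Replacing $w_j$ by $(1-n^{-2})w_j+n^{-2}/K$ lowers $M$ by at most one. On a neighborhood of radius $n^{-C}$ of the new point, $n\ell$ and $\pen$ vary by at most one. There the prior density, with all graphs complete, is at least $e^{-\pen-CKL}$. Hence
\[
m_n:=\int e^{n\ell}\,d\Pi\ge e^{M^*-CKL}.
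\]
Testing a fixed parameter shows that $M^*\ge-Cn$ with probability tending to one.

The event that $\sigma<1/n$, or some $\tr\Omega_j>n^2$, or some $|\mu_j-\mu_0|>n\sigma$, has prior probability at most $e^{-cn^2}$. Since $e^{n\ell}$ has mean one, Markov's inequality shows that its posterior probability vanishes. Off this event, $\sigma>n^{q+1}$ forces $n\ell\le-nL+Cn$, so it too can be excluded.

On the remaining set, $\tilde\theta\in\Theta_n$ and $\pen\le n^3$. Rescaling the gamma, normal and G-Wishart integrals gives $\int e^{(1-n^{-3})\pen}\,d\Pi\le e^{CKL}$. The part of this set where $M<M^*-KL^2/2$ therefore has posterior probability at most $e^{-KL^2/2+CKL}$. Finally, capping increases each $k_{\Sigma_j}(y_i)$, because $|y_i|\le L$, and it increases $\pen$ by $O(K)$.
\end{proof}

Every family of functions to which we apply a uniform bound is built by Lipschitz operations from $\log p_\theta$, $\log f$ and sums of the $r_j$ over subsets of components, using at most two points of $\Theta_n$. On $\cZ$, weights below $\exp(-n^C)$ have negligible effect. The functions are $n^{C}$-Lipschitz in the remaining log-weights and in the other coordinates. Each family thus has an $n^{-2}$-net in the supremum norm of log-cardinality $O(KL)$. By Bernstein's inequality and a union bound, with probability tending to one,
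\begin{equation}\label{e:emp}
|(P_n-P_0)F|\lesssim\delta\|F\|_{P_0}+\delta^2(1+\|F\|_\infty)
\end{equation}
throughout the family. We work on this event as well. Every $o(1)$ below is then uniform over near-maximizers.

Let $\bar p$ be $p_0$, or $p_0(1+\sigma^2T)$ with $\sigma\lesssim h$. Let $p^\dagger$ be one of $p$, $fk_0$ and $f_0(x)p(y\mid x)$, and put $t=p^\dagger/\bar p$. The function $F=\log\{(1+t)/2\}$ is $\Ot(1)$ on $\cZ$. It satisfies $|F|\le C|\sqrt t-1|$ and $\log t\le2F\le t-1-c(\sqrt t-1)^2$. So \eqref{e:emp} gives
\begin{equation}\label{e:hell}
P_n\log t\le2P_nF\le P_0(t-1)-c\int_\cZ\big(\sqrt{p^\dagger}-\sqrt{\bar p}\big)^2+\Ot(\delta^2).
\end{equation}
For $\bar p=p_0$ we have $P_0(t-1)=P_0(\cZ^c)-\int_{\cZ^c}p^\dagger$. The right side is then at most $-cd_H^2(p^\dagger,p_0)+\Ot(\delta^2)$.

Call $(\sigma,\nu)$ \emph{admissible} if $h\lesssim\sigma\lesssim h$ and $\ell_1\ge-\Ot(h^4)$. Since $\log t+\log_+\{1/(4t)\}\le2\log\{(1+t)/2\}$, inequality \eqref{e:hell} shows that admissibility implies
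\begin{equation}\label{e:adm}
d_H(f,f_0)\lesssim\sigma^2,\qquad P_n\log_+\{f_0/(4f)\}\lesssim\sigma^4.
\end{equation}
In particular, $\nu$ converges weakly to $f_0$.

\begin{lemma}\label{l:smooth}
Let $(\sigma,\nu)$ be admissible, and put $E(x)=\sigma^{-1}\int_{x-\sigma L^2}^{x+\sigma L^2}(\sqrt f-\sqrt{f_0})^2$. For $x\in\cX$ and $0\le r\le3$, up to a negligible term,
\[
|f^{(r)}-f_0^{(r)}|\lesssim\sigma^{-r}\big(\sqrt{f_0E}+E\big).
\]
In particular, $\sup_\cX|f-f_0|\lesssim\sigma^{3/2}$ and $\|f-f_0\|_{L^2(\cX)}\lesssim\sigma^2$.
\end{lemma}
\begin{proof}
The Fourier transform of $f-f_0$ is at most $2e^{-\sigma^2\xi^2/2}$ in modulus. The kernel $e^{-x^2/2\sigma^2}\sin(2Lx/\sigma)/(\pi x)$ has a transform in $[0,1]$, which differs negligibly from one on $|\xi|\le L/\sigma$. It therefore reproduces $f-f_0$ and its derivatives up to negligible errors. Its $r$th derivative is $\Ot(\sigma^{-r-1})$, and is negligible for $|x|>\sigma L^2$. Now use
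\[
|f-f_0|\le2\sqrt{f_0}\,|\sqrt f-\sqrt{f_0}|+(\sqrt f-\sqrt{f_0})^2
\]
and Cauchy--Schwarz, noting that $f_0$ varies by at most a factor of two on the window. The last claims follow from $\int E\lesssim\sigma^4$ and $\sup E\lesssim\sigma^3$.
\end{proof}

Define the \emph{deconvolved covariance}
\[
\Sigma^*=\Sigma_0-\sigma^2\big(\Sigma_0'f_0'/f_0+\Sigma_0''/2\big)\ \text{ on }[-2R,2R],\qquad \Sigma^*=\Sigma_0\ \text{ elsewhere}.
\]
Differentiating $\Sigma_0=\Omega_0^{-1}$ twice shows that, on compact sets,
\begin{equation}\label{e:inv}
(\Sigma^*)^{-1}=\Omega_0+\sigma^2W+O(\sigma^4).
\end{equation}

\begin{lemma}\label{l:ideal}
Let $(\sigma,\nu)$ be admissible, and let $\theta^*$ have these weights and centers, with $\Sigma_j=\Sigma^*(\mu_j)$. Define $\rho$ and $m$ by
\[
p_{\theta^*}(y\mid x)=k_0(1+\sigma^2T^\circ+\rho),\qquad m(x)=\sum_j\pi_j\{\Sigma^*(\mu_j)-\Sigma_0(x)\},
\]
and let $\cR=\{x\in\cX:f\ge f_0/8\}$. There is a function $0\le\omega(x)\le1$ with $\|\omega\|_{P_0}\lesssim\sigma^2$ such that $|\rho|+|m|\lesssim\sigma\omega+\sigma^3$ for $x\in\cR$ and $|y|\le L^2$. Moreover, $\|p_{\theta^*}-p_0\|_1\lesssim\sigma^2$ and
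\[
\ell_2(\theta^*)\ge P_n\log(1+\sigma^2T^\circ)-\Ot(\delta^2).
\]
\end{lemma}
\begin{proof}
Put $\omega=\min(1,\sqrt{E/f_0})$ and $M_r=\sum_j\pi_j(\mu_j-x)^r$. On $\cR$, the centers farther than $\sigma L^3$ from $x$ have total $\pi_j$ at most $n^Ce^{-L^6/2}$. Their density ratios to $k_0$ are at most $e^{CL^4}$, so they contribute negligibly. Thus $M_r=\Ot(\sigma^r)$. Differentiating $f$ gives
\[
M_1=\sigma^2\frac{f'}f,\qquad M_2=\sigma^2+\sigma^4\frac{f''}f,\qquad M_3=3\sigma^4\frac{f'}f+\sigma^6\frac{f'''}f.
\]
Apply Lemma \ref{l:smooth} where $\omega<1$, and the trivial bound elsewhere. This yields
\[
|M_1-\sigma^2f_0'/f_0|\lesssim\sigma\omega+\sigma^4,\qquad |M_2-\sigma^2|+|M_3|\lesssim\sigma^2\omega+\sigma^4.
\]
With $A_j=\Sigma^*(\mu_j)-\Sigma_0(x)$, Taylor expansion in $\mu_j-x$ gives
\begin{equation}\label{e:mom}
|m|\lesssim\sigma\omega+\sigma^3,\qquad \sum_j\pi_jA_j\otimes A_j=\sigma^2\Sigma_0'\otimes\Sigma_0'+\Ot(\sigma^2\omega+\sigma^4).
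\end{equation}
Expanding $k_{\Sigma_0+A_j}/k_0$ to second order now bounds $\rho$. By \eqref{e:adm}, $P_0(x\notin\cR)\lesssim\sigma^4$, and the $L^1$ bound follows.

Let $F=\log[p_{\theta^*}(y\mid x)/\{k_0(1+\sigma^2T^\circ)\}]$, which is $\Ot(1)$ on $\cZ$. By \eqref{e:emp}, it suffices to show that $|P_0F|+P_0F^2\lesssim\delta^2$. On $\cR$,
\[
F=\rho-\sigma^2\rho T^\circ+\Ot(\sigma^4|\rho|+\rho^2).
\]
Here $\int\rho k_0\,dy=0$. By \eqref{e:quad} and \eqref{e:mom}, $\int\rho T^\circ k_0\,dy=\Ot(\sigma^2\omega+\sigma^4)$. So $\cR$ contributes $\Ot(\sigma^6)$ to both moments.

For $x\in\cX\setminus\cR$, we use that $t-1-\log t$ and $\log^2t$ are $\Ot\{(\sqrt t-1)^2\}$ when $\log t=\Ot(1)$. By convexity of $d_H^2$, the first two conditional moments of $F$ are then
\[
\Ot\Big(\sum_j\pi_j|A_j|^2+\sigma^4\Big)=\Ot\{\min(M_2,1)+\sigma^4\}.
\]
Jensen's inequality gives $e^{M_2/2\sigma^2}\le1/(\sigma f)$. Hence $\min(M_2,1)\lesssim\sigma^2+G$, where $G=\min[1,\sigma^2\log_+\{f_0/(4f)\}]$. By \eqref{e:adm}, $P_nG\lesssim\sigma^6$, and then \eqref{e:emp} gives $P_0G\lesssim\delta^2$. So this region contributes $\Ot(\delta^2)$.
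\end{proof}

\section{Proof of Theorem \ref{t:rate}}\label{ap:rate}
Put $\Delta_j=\Sigma_j-\Sigma_0(\mu_j)$ and $\bar\Delta^2=\sum_jw_j|\Delta_j|^2$.

\begin{lemma}\label{l:coarse}
For a near-maximizer, $(\sigma,\nu)$ is admissible, $\bar\Delta\lesssim\sigma$, and
\[
\sigma^2\lesssim\|p-p_0\|_1\le2d_H(p,p_0)\lesssim\sigma^2.
\]
\end{lemma}
\begin{proof}
Take $\sigma=h$ and centers on $(h/L)\mathbb Z\cap[-2R,2R]$, with weights proportional to $f_h$. This uses $\Ot(1/h)<K$ components. By Poisson summation, $f\ge(1-1/n)f_0$ on $\cX$, so the choice is admissible. With the deconvolved covariances, its penalty is $\Ot(h^{-3})$. Lemma \ref{l:ideal} and \eqref{e:emp} give $M^*\ge-\Ot(h^{-3})$.

For a near-maximizer, \eqref{e:hell} now yields
\[
d_H(p,p_0)\lesssim h^2,\qquad \pen\lesssim h^{-3},\qquad \ell_1\ge-\Ot(h^4).
\]
With $v\sim N_q(0,I)$ and $s=v^T\Sigma_0(x)v$, define $U(x,y)=\frac13\mathbb E_v\{(v^Ty)^4-6s(v^Ty)^2+3s^2\}$. Then $\int Uk_\Sigma\,dy=|\Sigma-\Sigma_0(x)|^2$. Up to a negligible term, it follows that
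\begin{equation}\label{e:kurt}
\sum_jw_j\int\phi_j|\Sigma_j-\Sigma_0(x)|^2dx=\int U(p-p_0)\lesssim\|p-p_0\|_1\lesssim h^2.
\end{equation}
Since $\|f-f_0\|_1\to0$, the bandwidth $\sigma$ is bounded and $\nu$ is tight. Since $\Sigma_0$ is nonconstant, \eqref{e:kurt} forces $\sigma\to0$, so $\nu\to f_0$ weakly. For centers in a compact interval on which $\Sigma_0'\ne0$, each integral on the left of \eqref{e:kurt} is at least $c\sigma^2$. Thus $\sigma^2\lesssim\|p-p_0\|_1\lesssim h^2$.

Fix a compact interval $I$ with $\mu_0\notin I$. The set of points of $I$ within $\sigma L$ of a center has $f$-mass bounded below, and hence $f_0$-mass bounded below. So $K(I)\ge c/(\sigma L)$ and $\pen\ge c/(L\sigma^3)$, which gives $h\lesssim\sigma$. The bound on $\bar\Delta$ follows from \eqref{e:kurt}.
\end{proof}

Let $\theta$ be a posterior draw for which $\tilde\theta$ is a near-maximizer. A capped component gives probability at least $1/2$ to $\{|y|>L/2\}$, whose $P_0$-probability is negligible. The capped components therefore have total weight $\Ot(\sigma^4)$, by the Hellinger bound. Hence $\|p_\theta-p_{\tilde\theta}\|_1\lesssim\sigma^4$, which proves (i).

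Let $\cG$ be any set of uncapped components. Let $\chi_j(x)\in[0,1]$ be either the indicator of a fixed interval or a fixed Lipschitz function of $(x-\mu_j)/(\sigma L)$. At the data points $p_\theta\le p_{\tilde\theta}$, so $r_j(\theta)\ge r_j(\tilde\theta)$ for $j\in\cG$. By \eqref{e:emp} and $\|p_{\tilde\theta}-p_0\|_1\to0$,
\begin{equation}\label{e:conv}
\frac1n\sum_i\sum_{j\in\cG}\Pi(z_i=j\mid\theta,\data)\chi_j(x_i)\ge\sum_{j\in\cG}w_j\int\phi_j\chi_j\,dx-o(1).
\end{equation}
For (ii), take $\cG=\{j:|\Delta_j|\le t_n/L\}$. Its weight tends to one because $\bar\Delta\lesssim\sigma$. Take $\chi_j$ equal to one within $\sigma L$ of $\mu_j$ and to zero beyond $2\sigma L$. Then \eqref{e:conv} proves the first claim.

The thresholded graph can be wrong at $i$ only if the $i$th posterior probability in that claim is at least $1/2$, or if $0<|(\Omega_0(x_i))_{st}|\le3t_n/2$ for some $s,t$. Each happens for $o_P(n)$ indices. \qed

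\section{Proof of Theorem \ref{t:geom}}\label{ap:geom}
From now on $\theta$ is a near-maximizer. Put
\[
u_j=\Sigma_j-\Sigma^*(\mu_j),\qquad e(x)=\sum_jw_j\phi_j\{\Sigma_j-\Sigma_0(x)\},\qquad \Xi=2\pi\varrho.
\]
Note that $\exp\{-\sigma^2(a\Xi)^2/2\}=\sigma^{2a^2}$. Let $H_x=d_H\{p(\cdot\mid x),k_0\}$. The triangle inequality gives $\int(f+f_0)H_x^2\lesssim\sigma^4$. Any fixed compact set $J$ lies in $\cR$ for large $n$, by Lemma \ref{l:smooth}. Since $e/f=\int yy^T\{p(y\mid x)-k_0\}\,dy$ and $\phi_\sigma*(u\nu)=e-fm$, we obtain
\begin{equation}\label{e:e}
\|e\|_{L^2(J)}\lesssim\sigma^2,\qquad \|\phi_\sigma*(u\nu)-e\|_{L^2(J)}\lesssim\sigma^3.
\end{equation}

\subsection{The best attainable conditional likelihood}
\begin{lemma}\label{l:dual}
We have $\ell_2(\theta)\le P_n\log(1+\sigma^2T)+\Ot(\sigma^5)$. In the semidefinite case there is a constant $s>5/2$ such that $\|e\|_{L^2(J)}\lesssim\sigma^s$ for every compact $J$.
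\end{lemma}
\begin{proof}
Apply \eqref{e:hell} with $p^\dagger=f_0(x)p(y\mid x)$ and $\bar p=p_0(1+\sigma^2T)$. Write $d^2=\int_\cZ(\sqrt{p^\dagger}-\sqrt{\bar p})^2$ and $V(x)=\sum_j\pi_jB_x\{\Sigma_j-\Sigma_0(x)\}$. Expanding $1/(1+\sigma^2T)$ and using $\|p^\dagger-p_0\|_1\lesssim\sigma^2$ gives
\[
P_0(t-1)=-\sigma^2\int_\cX f_0V+\sigma^4P_0T^2+\Ot(\sigma^6).
\]
As $V=\int T\{p(y\mid x)-k_0\}\,dy$, we have $V\lesssim H_x$ up to a negligible term. Cauchy--Schwarz then gives $\int|f-f_0|V\lesssim\sigma^4$, so we may replace $f_0V$ by $fV$.

Let $a(x)=\Sigma_0(x)-\Sigma_0(\mu_j)$ and $\beta(x)=B_x\{\Sigma_0'(x)\}$. Expand the quadratic form $B_x(\Delta_j-a)$. Since $B_x$ is Lipschitz in $x$ and $\int\phi_ja=O(\sigma^2)$,
\begin{equation}\label{e:node}
\int\phi_jB_x(\Delta_j-a)\,dx=\int\phi_jB_x(\Delta_j)\,dx+\sigma^2\beta(\mu_j)+O(\sigma^2|\Delta_j|+\sigma^3).
\end{equation}
The first term on the right is nonnegative. Centers with $|\mu_j|>R-1$ have total weight $\Ot(\sigma^4)$. By \eqref{e:TB}, $\sum_jw_j\beta(\mu_j)=P_0T^2+\Ot(\sigma)$. Summing \eqref{e:node} gives
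\begin{equation}\label{e:dual}
\ell_2(\theta)\le P_n\log(1+\sigma^2T)-cd^2+\Ot(\delta^2+\sigma^4\bar\Delta+\sigma^5).
\end{equation}
This proves the first claim.

In the semidefinite case, $B_x$ and $\beta$ are smooth. The odd terms then integrate to zero, so the errors $\sigma^3$ in \eqref{e:node} and $\sigma$ in the sum of $\beta(\mu_j)$ improve to $\sigma^4$ and $\sigma^2$. The term $\sigma^5$ in \eqref{e:dual} becomes $\sigma^6$. Compare $\theta$ with $\theta^*$, which has the same $\ell_1$ and a penalty at most $O(K)$ larger. Near-maximality and Lemma \ref{l:ideal} give
\[
d^2\lesssim\delta^2+\sigma^4\bar\Delta.
\]
Now repeat the calculation with $|\cdot|^2$ in place of $B_x$ and $U$ in place of $T$. It gives
\[
\int_\cZ Up^\dagger=\bar\Delta^2+\sigma^2\int f_0|\Sigma_0'|^2+\Ot(\sigma^3).
\]
On the other hand, $\int_\cZ U\bar p=\sigma^2\int f_0|\Sigma_0'|^2+\Ot(\sigma^3)$. Thus $\bar\Delta^2\lesssim d+\sigma^3$. The two bounds together give $d\lesssim\delta+\sigma^{8/3}$. Finally, $\bar p$ has conditional second moment $\Sigma_0$, so $\|e\|_{L^2(J)}\lesssim d+\sigma^3$.
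\end{proof}

\subsection{An upper bound on the number of centers}
\begin{lemma}\label{l:count}
For every compact interval $I$ of positive length with $\mu_0\notin I$, we have $K(I)\le(1+o(1))\varrho|I|$.
\end{lemma}
\begin{proof}
Fix $\epsilon>0$. By subdividing, we may assume that $(\mu-\mu_0)^2$ varies by a factor of at most $1+\epsilon$ on $I$. Let $I^+$ be the concentric interval of length $(1+\epsilon)|I|$, and let $N_1=\lceil(1+\epsilon)\varrho|I^+|\rceil$. We suppose that $K(I)\ge(1+\epsilon)^2(N_1+1)$ and construct a better parameter.

\emph{Step 1: removing centers.} Regard $I^+$ as a circle, and let $\bar\mu$ be its midpoint. In the variable $t=\tan\{\pi(\mu-\bar\mu)/|I^+|\}$, a trigonometric polynomial of degree at most $N_1$ is a polynomial of degree at most $2N_1$ divided by $(1+t^2)^{N_1}$. Gaussian quadrature therefore gives a positive measure on $I$, with at most $N_1+1$ atoms, whose Fourier coefficients up to order $N_1$ agree with those of $\nu|_I$. Substitute it for $\nu|_I$, and call the result $\nu_1$. Put $f_1=\phi_\sigma*\nu_1$ and $\tau=\nu_1-\nu$. This frees at least $c\Xi$ components. It reduces the part of the penalty due to the centers by at least $c\Xi/\sigma^2$, which is of order $\sigma^{-3}\sqrt L$.

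On $I^+$, periodizing $\phi_\sigma$ causes an error of at most $e^{-c/\sigma^2}$, so we may calculate on the circle. There $\tau$ has no frequency of modulus at most $(1+\epsilon)\Xi$. Summing the Fourier series gives $\sup|\phi_\sigma*\tau|\le C\sigma$. With $\sigma_2^2=\epsilon\sigma^2/(1+\epsilon)$, Parseval's identity gives
\[
\|\phi_\sigma*\tau\|_2\le\sigma^{2+2\epsilon}\|\phi_{\sigma_2}*\tau\|_2\le C\sigma^{2+2\epsilon}.
\]
The last step uses $\phi_{\sigma_2}\le(\sigma/\sigma_2)\phi_\sigma$ and the boundedness of $f$ and $f_1$. Outside $I^+$ we have $|f_1/f-1|\le e^{-c/\sigma^2}$, since $\nu$ has mass bounded below in the outer half of each component of $I^+\setminus I$.

Thus $\zeta=f_1/f-1$ satisfies $\sup|\zeta|\le C\sigma$, $\|\zeta\|_{P_0}\le C\sigma^{2+2\epsilon}$ and $\int f\zeta=0$. Up to a negligible term,
\[
P_0\log(1+\zeta)=\int(f_0-f)\zeta+O(\|\zeta\|_{P_0}^2)=\Ot(\sigma^{4+2\epsilon}).
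\]
By \eqref{e:emp}, $\ell_1$ changes by $\Ot(\sigma^{4+2\epsilon}+\sigma^{9/2})$. In particular, $(\sigma,\nu_1)$ is admissible. Let $\theta_1$ be this pair with the deconvolved covariances, and let $p_1$ be its density.

If $T=T^\circ$, Lemmas \ref{l:ideal} and \ref{l:dual} show that $n\ell(\theta_1)\ge n\ell(\theta)-o(\sigma^{-3})$. The trace terms in $\pen(\theta_1)$ sum to $O(K)$. So $M(\theta_1)-M(\theta)\ge c\sigma^{-3}\sqrt L$, a contradiction. In general a few components must be added to pass from $T^\circ$ to $T$.

\emph{Step 2: adding a few components.} Let $\alpha_a$ and $\beta_c$, for $a,c\le q$, be the columns of $S_+^{1/2}$ and $S_-^{1/2}$. Put $E_{ac}=(\alpha_a\beta_c^T+\beta_c\alpha_a^T)/\sqrt2$. These matrices are bounded and $1/2$-H\"older in $x$. Since $\sum_{a,c}(v^TE_{ac}v)^2=2(v^TS_+v)(v^TS_-v)$ and $\Sigma_0'=S_+-S_-$,
\[
T-T^\circ=\sum_{a,c}\Gamma[E_{ac}].
\]
Fix a large constant $A$. In this step, the exponent $C$ in $L^{C-A}$ does not depend on $A$. Choose $R_1=O(\sqrt{\log L})$ with $P_0(|x|>R_1-1)\le L^{-A}$. Let $0\le\chi\le1$ be a Lipschitz cutoff, equal to one on $|x|\le R_1-1$ and to zero on $|x|\ge R_1$. Put $t=L^{-A}$ and $\varphi=\sigma^2/(2t^2)$. By Poisson summation, there is a spacing $\lambda$ of order $\sigma/\sqrt{\log L}$ with
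\[
\lambda\sum_{\mu\in\lambda\mathbb Z}\phi_\sigma(x-\mu)=1+O(L^{-3A}).
\]
Multiply each weight of $\theta_1$ by $1-2q^2\varphi\chi(\mu_j)$. For each $\mu\in\lambda\mathbb Z$ with $\chi(\mu)>0$, each $(a,c)$ and each sign, add a component with center $\mu$, weight $\varphi\lambda\chi(\mu)f_0(\mu)$ and covariance $\Sigma_0(\mu)\pm tE_{ac}(\mu)$. Normalize the weights to obtain $\theta_2$, with density $p_2$. There are $O(\sigma^{-1}\log L)$ new components, so the freed components suffice. Their penalty is $O\{\sigma^{-3}(\log L)^2\}=o(\sigma^{-3}\sqrt L)$.

On $\cZ\cap\{|x|\le R_1+1\}$, Lemmas \ref{l:smooth} and \ref{l:ideal} give $p_1=p_0\{1+\Ot(\sigma)\}$. There we also have
\[
k_{\Sigma_0+tE}+k_{\Sigma_0-tE}=2k_0\{1+t^2\Gamma[E]+O(t^4L^C)\}.
\]
For $|x|>R_1+1$, the modified components are negligible relative to the centers between $R_1+\frac12$ and $R_1+1$ in absolute value, whose weight on each side is at least a negative power of $L$. It follows that, on $\cZ$,
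\[
\zeta_2:=p_2/p_1-1=\sigma^2\chi(x)(T-T^\circ)+O(\sigma^2L^{C-A}).
\]
The normalization is absorbed in the error term, because $\int(T-T^\circ)k_0\,dy=0$. Next, $\int_\cZ p_1\zeta_2=\Ot(\sigma^6)$, since $p_1(\cZ^c)\lesssim\sigma^4$. Using Lemma \ref{l:ideal} for $p_1$, including $\|p_1-p_0\|_1\lesssim\sigma^2$, we get
\begin{align*}
P_0\log(1+\zeta_2)&=\int_\cZ(p_0-p_1)\zeta_2-\tfrac12P_0\zeta_2^2+\Ot(\sigma^6)\\
&=-\sigma^4P_0\{T^\circ(T-T^\circ)+\tfrac12(T-T^\circ)^2\}+O(\sigma^4L^{C-A})\\
&=-\tfrac12\sigma^4\{P_0T^2-P_0(T^\circ)^2\}+O(\sigma^4L^{C-A}).
\end{align*}
By \eqref{e:emp}, the same holds for $P_n$. Also $P_n\log(1+\sigma^2T)=-\frac12\sigma^4P_0T^2+\Ot(\sigma^{9/2})$, and likewise for $T^\circ$. Together with Step 1 and Lemmas \ref{l:ideal} and \ref{l:dual}, this gives
\[
\ell(\theta_2)\ge\ell(\theta)-O(\sigma^4L^{C-A}).
\]
Since $n\sigma^7\lesssim1$, for large $A$ the loss in $n\ell$ is $o(\sigma^{-3})$. Hence $M(\theta_2)-M(\theta)\ge c\sigma^{-3}\sqrt L$, which contradicts near-maximality. As $\epsilon$ is arbitrary, the lemma follows.
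\end{proof}

\subsection{Rigidity}
Call $\zeta=\chi Q$ \emph{$a$-limited} if $Q$ has spectrum in $[-a\Xi,a\Xi]$ and $\|Q\|_\infty\le n^C$, while $\chi$ is smooth, supported in a fixed compact set, and has each derivative bounded uniformly in $n$.

\begin{lemma}\label{l:deconv}
Let $\zeta$ be $a$-limited and let $a'>a$. There is a function $v$ with spectrum in $[-a'\Xi,a'\Xi]$ such that $\phi_\sigma*v-\zeta$ is uniformly negligible, and $\|v\|_r\lesssim\sigma^{-2a'^2}\|\zeta\|_r$ for $r=2,\infty$. Outside the unit neighborhood $J$ of the support of $\chi$, $v$ is negligible in $L^1$ and $L^\infty$. Consequently, for a signed measure $\tau$ of total variation $\Ot(1)$, up to a negligible term,
\begin{equation}\label{e:deconv}
\Big|\int\zeta\,d\tau\Big|\lesssim\sigma^{-2a'^2}\|\zeta\|_2\,\|\phi_\sigma*\tau\|_{L^2(J)}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\beta$ be smooth, even, supported in $[-a',a']$ and equal to one near $[-a,a]$. Obtain $v$ from $\zeta$ by the Fourier multiplier $e^{\sigma^2\xi^2/2}\beta(\xi/\Xi)$. The $r$th derivative of this multiplier is $\Ot(\sigma^{r-2a'^2})$. Its kernel is therefore $\Ot\{\sigma^{-1-2a'^2}(1+|x|/\sigma)^{-r}\}$ for every $r$, which gives the bounds on $v$. For any fixed $\epsilon>0$, the function $\chi$ differs negligibly from one with spectrum in $[-\epsilon\Xi,\epsilon\Xi]$. So the multiplier $\beta(\xi/\Xi)$ changes $\zeta$ negligibly.
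\end{proof}

\begin{lemma}\label{l:rigid}
Let $I$ be as in Lemma \ref{l:count}, and put $N=\varrho|I|$. Suppose that $\|\phi_\sigma*(u\nu)\|_{L^2(J)}\lesssim\sigma^s$ for every compact $J$, and let $s'<s-1/2$. Then $K(I)=(1+o(1))N$. All but $o(N)$ centers in $I$ satisfy
\[
w_j=(1+o(1))f_0(\mu_j)/\varrho,\qquad |u_j|\le\sigma^{s'},
\]
and the exceptional centers have total weight $o(1)$.
\end{lemma}
\begin{proof}
Fix a small $\epsilon>0$. Let $0\le\chi\le1$ be smooth, supported in $I$, and equal to one outside end pieces of total length $\epsilon|I|$. Put
\[
m_j=\frac{\chi(\mu_j)w_j}{|I|f_\sigma(\mu_j)},\qquad e_k(x)=e^{2\pi ikx/|I|}.
\]
Apply \eqref{e:deconv} to $\tau=\nu-f_\sigma\,dx$, for which $\phi_\sigma*\tau=f-f_0$. Take $\zeta$ to be $\chi/(|I|f_\sigma)$ times a trigonometric polynomial of degree at most $(1-\epsilon)N$, and take $a'<1$. By duality, Lemma \ref{l:smooth} and Parseval's identity for $1-\chi$,
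\begin{equation}\label{e:coef}
\sum_{|k|\le(1-\epsilon)N}\Big|\sum_jm_je_k(\mu_j)-1_{k=0}\Big|^2\le2\epsilon.
\end{equation}
Let $U$ be the matrix with entries $\sqrt{m_j}\,e_k(\mu_j)$, whose rows are the centers in $I$ and whose columns are the $k$ with $|k|\le(1-\epsilon)N/2$. It has $n_U=(1-\epsilon)N+O(1)$ columns. By \eqref{e:coef}, the Hilbert--Schmidt norm satisfies $\|U^*U-I\|_\HS^2\le2\epsilon n_U$. Lemma \ref{l:count} now gives
\begin{equation}\label{e:frame}
0\le\|UU^*-I\|_\HS^2=\|U^*U-I\|_\HS^2+K(I)-n_U\le4\epsilon N.
\end{equation}
In particular $K(I)\ge(1-4\epsilon)N$. The diagonal entries give $\sum_j(n_Um_j-1)^2\le4\epsilon N$. The end pieces contain $O(\epsilon N)$ centers and have weight $O(\epsilon)$. Letting $\epsilon\to0$ proves the claims about $K(I)$ and $w_j$. By Cauchy--Schwarz, it also shows that any $o(N)$ centers in $I$ have total weight $o(1)$.

Choose $\kappa\in(0,1/4)$ with $2s-4(1/2+2\kappa)^2>2s'$. Define $V$ like $U$, but with the $n_V$ columns $|k|\le\kappa N$. By \eqref{e:coef}, $\|V^*V-I\|^2_\HS\le2\epsilon n_V$. Fix one entry of the matrices $u_j$, and let $\mathsf u$ be the diagonal matrix of its values. The entries of $U^*\mathsf uV$ are Fourier coefficients of $\chi u\nu/(|I|f_\sigma)$ of order at most $(1/2+\kappa)N$. So \eqref{e:deconv} and duality give
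\[
\|U^*\mathsf uV\|_\HS^2=o(n_V\sigma^{2s'}).
\]
Let $P$ project onto the eigenvectors of $UU^*$ with eigenvalue below $1/2$. By \eqref{e:frame}, its rank is at most $16\epsilon N$. Moreover, $\|(I-P)\mathsf uV\|_\HS^2\le2\|U^*\mathsf uV\|_\HS^2$.

For fixed $c>0$, let $\mathcal A=\{j:|\mathsf u_{jj}|>c\sigma^{s'}\}$. Let $\mathsf v$ be diagonal with entries $1/\mathsf u_{jj}$ on $\mathcal A$ and zero elsewhere. Then
\[
1_{\mathcal A}V=\mathsf v(I-P)\mathsf uV+\mathsf vP\mathsf uV.
\]
The first term has squared norm $o(n_V)$. The second has rank $r\le16\epsilon N$. Let $\mathsf Q$ project onto its row space. Splitting $1_{\mathcal A}V$ by $\mathsf Q$ and $I-\mathsf Q$ gives
\[
n_V\sum_{j\in\mathcal A}m_j=\|1_{\mathcal A}V\|_\HS^2\le o(n_V)+\tr(\mathsf QV^*V)\le o(n_V)+r+\sqrt{2\epsilon n_Vr}.
\]
Hence $\sum_{j\in\mathcal A}m_j\le C\epsilon/\kappa+o(1)$. Let $\epsilon\to0$ with $\kappa$ fixed. The claim on the weights converts this into $|\mathcal A|=o(N)$. Apply this to each entry of $u_j$.
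\end{proof}

By \eqref{e:e}, Lemma \ref{l:rigid} always applies with $s=2$, and we may take $s'=5/4$. In the semidefinite case, Lemma \ref{l:dual} allows $s>5/2$, and hence $s'>2$. Then $u_j=o(\sigma^2)$ for all but $o(N)$ centers, and \eqref{e:inv} gives the expansion of $\Omega_j$. Capping changes no center or weight, and no component with small $u_j$ has been capped. Theorem \ref{t:geom} now follows from Lemma \ref{l:near}. \qed

\section{Proof of Theorem \ref{t:false}}\label{ap:false}
By exhausting $I$ with finite unions of compact intervals, we may assume that $I$ is compact, that $\mu_0\notin I$, and that $W_{st}$ has no zero on $I$. Let $\cG$ be the set of uncapped components with $\mu_j\in I$ and $(\Omega_j)_{st}\neq0$. Each of them has $g^j_{st}=1$. By \eqref{e:conv} and the weak convergence of $\nu$, it suffices to prove that
\begin{equation}\label{e:goal}
\sum_{j\in\cG}w_j\ge c_*\int_If_0-o(1),
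\end{equation}
with $c_*=1/3$ in general and $c_*=1$ in the semidefinite case. The latter is immediate from Lemma \ref{l:rigid} and \eqref{e:inv}. The former needs one more lemma.

\begin{lemma}\label{l:score}
If $\zeta$ is real, $1/3$-limited and uniformly bounded, then $\int\zeta\,d(u\nu)=o(\sigma^2)$.
\end{lemma}
\begin{proof}
\emph{Step 1: an approximate score equation.} Let $|v|\le1$ be supported in a fixed compact set with unit neighborhood $J$, and put $a=\phi_\sigma*(v\nu)$. We claim that
\begin{equation}\label{e:score}
\Big|\int_Jae/f_0\Big|\lesssim\sigma^{5/2}.
\end{equation}
Fix a symmetric matrix $Y$. Call $j$ tame if $|\Delta_j|$ is below a small constant. The other components have total weight $\Ot(\sigma^2)$. For tame $j$, replace $\Sigma_j$ by $\Sigma_j+tv(\mu_j)\Sigma_0(\mu_j)Y\Sigma_0(\mu_j)$. On $\cZ$ this changes $\log p$ by $tS+\Ot(t^2)$, where the score $S$ is $\Ot(1)$. For $t=\pm\delta$ the penalty changes by $O(K)$. Near-maximality and \eqref{e:emp} give $|P_0S|\lesssim\delta$. Since $\int_\cZ pS$ is negligible,
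\[
\Big|\int_\cZ(p_0-p)S\Big|\lesssim\delta.
\]
Put $S^\circ=(a/f)\{y^TYy-\tr(Y\Sigma_0(x))\}/2$, which is also $\Ot(1)$. Comparing component by component and using $\bar\Delta\lesssim\sigma$, we find $\int_\cZ|pS-fk_0S^\circ|\lesssim\sigma$. Also $\|p-fk_0\|_1\lesssim\sigma^2$. Hence $\int_\cZ p|S-S^\circ|\lesssim\sigma$, and so $\int_\cZ(p+p_0)(S-S^\circ)^2\lesssim\sigma$. Cauchy--Schwarz and $d_H(p,p_0)\lesssim\sigma^2$ yield
\[
\Big|\int_\cZ(p_0-p)S^\circ\Big|\lesssim\sigma^{5/2}.
\]
Up to a negligible term, the left side is $\frac12|\int_J(a/f)\tr(Ye)|$. Replacing $f$ by $f_0$ costs $\Ot(\sigma^{7/2})$, by Lemma \ref{l:smooth} and \eqref{e:e}. As $Y$ is arbitrary, \eqref{e:score} follows.

\emph{Step 2: the choice of $v$.} Apply Lemma \ref{l:deconv} twice. Up to negligible errors, we obtain
\[
\zeta=\phi_\sigma*v_1,\qquad \chi_1f_0v_1=\phi_\sigma*v_2,
\]
where $v_1$ and $v_2$ have spectra in $[-0.34\,\Xi,0.34\,\Xi]$. Here $\chi_1$ is a fixed smooth cutoff outside whose plateau $v_1$ is negligible. Take a similar cutoff $\chi_2$ for $v_2$, and put $v=\chi_2v_2/f_\sigma$. Then $\|v_1\|_\infty\lesssim\sigma^{-0.24}$ and $\|v\|_\infty\lesssim\sigma^{-0.47}$. Up to a negligible error, $\phi_\sigma*(vf_\sigma)=f_0v_1$. With $\tau=\nu-f_\sigma\,dx$, equation \eqref{e:e} gives
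\begin{equation}\label{e:split}
\int\zeta\,d(u\nu)=\int_J\frac{\phi_\sigma*(v\nu)}{f_0}\,e-\int_J\frac{\phi_\sigma*(v\tau)}{f_0}\,e+\Ot(\sigma^{2.76}).
\end{equation}
By \eqref{e:score}, the first term is $\Ot(\sigma^{2.03})$.

For the second, let $\|\psi\|_2=1$, and split $\phi_\sigma*\psi=\psi_1+\psi_2$ into frequencies below and above $\Xi/2$. The function $\psi_1v$ is $0.84$-limited. So \eqref{e:deconv} with $a'=0.85$ gives $|\int\psi_1v\,d\tau|\lesssim\sigma^{0.55-0.47}$. Next, $\psi_2=\phi_{\sigma/5}*\psi_3$ with $\|\psi_3\|_2\le\sigma^{0.48}$. Since $\phi_{\sigma/5}\le5\phi_\sigma$ and $f$ is bounded near the support of $v$, we have $\|\phi_{\sigma/5}*(v\tau)\|_2\le C\|v\|_\infty$. Thus $|\int\psi_2v\,d\tau|\lesssim\sigma^{0.01}$. By duality, $\|\phi_\sigma*(v\tau)\|_2\lesssim\sigma^{0.01}$. With \eqref{e:e}, the second term in \eqref{e:split} is $\Ot(\sigma^{2.01})$.
\end{proof}

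Let $\cC$ consist of the centers in $I$ that belong to $\cG$ or have $|u_j|>\sigma^{5/4}$. Every other center in $I$ has $(\Omega_j)_{st}=0$. Inverting $\Sigma_j=\Sigma^*(\mu_j)+u_j$ and using \eqref{e:inv} shows that for these centers
\begin{equation}\label{e:absent}
\{\Omega_0(\mu_j)u_j\Omega_0(\mu_j)\}_{st}=\sigma^2W_{st}(\mu_j)+O(\sigma^{5/2}).
\end{equation}
Let $N=\varrho|I|$. The span of the $e_k$ with $|k|\le N/6$ has dimension $d=N/3+O(1)$. Choose a basis $(Q_l)$, orthonormal in $L^2(I,dx/|I|)$, of its subspace vanishing at the centers in $\cC$. Put $\psi=d^{-1}\sum_l|Q_l|^2$. Then $\psi$ vanishes on $\cC$ and has spectrum in $[-\Xi/3,\Xi/3]$. Its mean over $I$ is at least $1-|\cC|/d$. Completing the basis shows that $0\le\psi\le1$.

Let $0\le\chi\le1$ be smooth and supported in $I$. Apply Lemma \ref{l:score} to the functions $\chi\psi(\Omega_0)_{sa}(\Omega_0)_{ct}/(W_{st}f_\sigma)$, and sum the $(a,c)$ entries. By \eqref{e:absent},
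\[
\sigma^2(1+o(1))\int\frac{\chi\psi}{f_\sigma}\,d\nu=o(\sigma^2).
\]
By \eqref{e:deconv}, the integral equals $\int\chi\psi\,dx+o(1)$. Since $\chi$ is arbitrary and $\psi\le1$, the mean of $\psi$ tends to zero. Therefore $|\cC|\ge(1/3-o(1))N$.

By Lemma \ref{l:rigid}, all but $o(N)$ of these centers belong to $\cG$ and have weight $(1+o(1))f_0(\mu_j)/\varrho$. Hence
\[
\sum_{j\in\cG}w_j\ge\tfrac13|I|\min_If_0-o(1).
\]
Applying this to the pieces of a fine subdivision of $I$ proves \eqref{e:goal} with $c_*=1/3$. \qed

\section{Proof of Theorem \ref{t:pseudo}}\label{ap:pseudo}
Put $L=\log n$ and $K_*=\min(K,n^{1/3})$. Let $n_j$ be the cluster sizes. Let $m_n$ be the integral of $\prod_i\phi_{\sigma_{z_i}}(x_i-\mu_{z_i})Q_{z_i}(y_i)$ over the prior on labels and parameters.

\emph{Step 1: a lower bound on $m_n$.} Let $J=2\lfloor K_*/2\rfloor$. Write $(y_2+\dots+y_q,\,y_1)=\rho(\cos\vartheta,\sin\vartheta)$, with $\rho\in\mathbb R$ and $\vartheta\in[0,\pi)$. Divide $[0,\pi)$ into $J$ equal bins with midpoints $\vartheta_j$, and label each observation by its bin. Put
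\[
v_j=(\cos\vartheta_j,-\sin\vartheta_j,\dots,-\sin\vartheta_j).
\]
Every coordinate satisfies $|v_{js}|\ge1/J$. For $y$ in bin $j$,
\[
|v_j^Ty|\le C|y|/J,\qquad |v_{js}|\ge c\min(|y_1|,|y_2+\dots+y_q|)/|y|.
\]
Set $\bar\tau_s=(Jv_{js})^{-2}$ and $\bar\beta_{st}=-v_{jt}/v_{js}$. Consider the event that all $g^j_{st}=1$, $\tau^j_s\in[\bar\tau_s,2\bar\tau_s]$ and $|\beta^j_{st}-\bar\beta_{st}|\le\sqrt{\bar\tau_s}$, and that $(\mu_j,\log\sigma_j)$ lies in a fixed ball. Since $J^{-2}\le\bar\tau_s\le1$ and $\bar\beta_{st}^2/\bar\tau_s\le J^2$, its prior probability is at least $e^{-CJ^2}$. On this event, for $y$ in bin $j$,
\[
\log\{\phi_{\sigma_j}(x-\mu_j)Q_j(y)\}\ge q\log J+\sum_s\log|v_{js}|-C(1+|x|^2+|y|^2).
\]
The first $J$ weights all exceed $1/(2J)$ with prior probability at least $e^{-CJL}$. The chosen labeling then has probability at least $(2J)^{-n}$. The lower bound on $\log|v_{js}|$ is $P_0$-integrable, and $J^3\le n$. By the law of large numbers, with probability tending to one,
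\[
\log m_n\ge n(q-1)\log K_*-Cn.
\]

\emph{Step 2: normalization.} Let $Z_j=\int\phi_{\sigma_j}(x-\mu_j)Q_j(y)\,dP_0$, so that $Z_j\le C\int Q_j(y)e^{-c|y|}dy$. If the $i$th factor in the definition of $m_n$ is divided by $Z_{z_i}$, the resulting integral has $P_0$-expectation one. By Markov's inequality, with high posterior probability,
\begin{equation}\label{e:Z}
\frac1n\sum_jn_j\log Z_j\ge\frac1n\log m_n-1\ge(q-1)\log K_*-C.
\end{equation}

\emph{Step 3: constraints on the parameters.} If $v$ has a coordinate equal to one, then $P_0(|v^Ty|\le r)\le Cr$. Slabs form a Vapnik--Chervonenkis class. For such a class, with probability tending to one, $P_n(A)\le2P_0(A)+CL/n$ for all its members $A$ (Boucheron et al., 2005, Theorem 5.1). Consequently any $m\ge C'L$ observations satisfy
\[
\sum(v^Ty_i)^2\ge cm(m/n)^2
\]
for all such $v$. The full conditional of $1/\tau^j_s$ is a gamma law. Its shape is $a_1+(n_j+q-1)/2$, and its rate is at least $a_2$ plus half the residual sum of squares. A union bound shows that, with high posterior probability, every occupied cluster satisfies
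\[
\tau_s^j\ge\frac cL\max\Big\{\frac1{n_j},\frac{n_j^2}{n^2}\Big\}\ge\frac cL\,r_j^2,\qquad r_j=\max(n_j/n,\,n^{-1/3}).
\]
The full conditional odds of $g^j_{st}=0$ are at most $C\exp\{-c(\beta^j_{st})^2/\tau^j_s\}$. So, with high posterior probability, $g^j_{st}=0$ implies $|\beta^j_{st}|\le L\sqrt{\tau^j_s}$ in every occupied cluster.

\emph{Step 4: bounds on $Z_j$.} Bound $q-1$ factors of $Q_j$ by their suprema, and integrate the remaining factor over its own response. This gives $Z_j\le L^Cr_j^{-(q-1)}$.

Now suppose $g^j_{st}=0$, and put $u=y_s-\sum_{l\ne s,t}\beta^j_{sl}y_l$, which does not involve $y_t$. By Step 3, the $s$th factor is at most
\[
C(1+L^2y_t^2)\,\frac{(\tau_s^j)^{-1/2}}{1+u^2/\tau_s^j}.
\]
Absorb $1+L^2y_t^2$ into $e^{-c|y|}$ at the cost of a factor $CL^2$ and half the exponent. Bound the factors other than $s$ and $t$ by their suprema. Integrate first over $y_t$, then over $y_s$, then over the remaining coordinates. This gives $Z_j\le L^Cr_j^{-(q-2)}$.

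\emph{Step 5: conclusion.} If a family of clusters contains a fraction $\varphi$ of the observations, then the sum over that family satisfies
\[
\sum_j\frac{n_j}n\log\frac1{r_j}\le\varphi\log K_*+1.
\]
This follows from $r_j\ge n^{-1/3}$ when $K\ge n^{1/3}$, and from Jensen's inequality otherwise. Let $\varphi$ be the fraction of observations whose cluster has some $g^j_{st}=0$. Apply the bound to those clusters and to the others separately. By Step 4 and \eqref{e:Z},
\[
(q-1)\log K_*-C\le(q-1-\varphi)\log K_*+C\log L.
\]
Hence $\varphi\le C\log\log n/\log n$ with high posterior probability. Taking the posterior expectation proves the theorem. \qed

\end{document}
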